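\documentclass[a4paper,reqno,oneside,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Sim}{\mathrm{Sim}}
\newcommand{\tM}{\widetilde M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}

\title{An elementary construction of adapted metrics on LCP manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C18, 53C29}
\keywords{Conformal geometry, Weyl structure, LCP structure, adapted metric}

\begin{document}

\begin{abstract}
The universal cover of a locally conformally product (LCP) manifold $(M,c,D)$ is the Riemannian product of a Euclidean space $\RR^q$ and an incomplete manifold, and $\pi_1(M)$ acts on it by similarities. Flamencourt proved that $c$ contains an adapted metric, that is, a metric whose Lee form vanishes in the directions of $\RR^q$. His proof, and the simpler one by Moroianu and Pilca, rest on Kourganoff's study of the closures of the flat leaves. We give a one-page proof which uses none of this theory. On any connected incomplete Riemannian manifold, one explicit integral defines a smooth function which is equivariant under all similarities. Equivariance under the deck transformations yields a metric on $M$, and invariance under the translations of $\RR^q$ shows that this metric is adapted.
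\end{abstract}

\maketitle

\section{Introduction}

In conformal geometry, the role of the Levi-Civita connection is played by the Weyl structures, which are the torsion-free connections preserving the conformal class. A closed Weyl structure $D$ on a compact conformal manifold $(M,c)$ lifts to the Levi-Civita connection of a metric $h_D$ on the universal cover $\tM$, and the deck transformations are similarities of this metric.

Belgun and Moroianu \cite{BM} conjectured that $h_D$ is flat or irreducible whenever $D$ is not exact. Matveev and Nikolayevsky found a counter-example \cite{MN1} and described the analytic case \cite{MN2}. Kourganoff \cite{Kou} then showed that every counter-example has the form $(\tM,h_D)=\RR^q\times(N,g_N)$ with $N$ irreducible and incomplete. These structures are called \emph{locally conformally product}, or \emph{LCP}.

Flamencourt \cite[Proposition 3.6]{Fla} proved that every LCP manifold has an \emph{adapted} metric, meaning a metric in $c$ whose Lee form vanishes along $\RR^q$. He averages a conformal factor over the closures of the flat leaves, and then smooths the result by a convolution with respect to an auxiliary complete metric on $N$. The simplest proof we have found in the literature is due to Moroianu and Pilca \cite{MP}, who average over a compact abelian group and show moreover that the Gauduchon metric is adapted. Both proofs depend on the structure of the closure $\overline P$ of the projection of $\pi_1(M)$ to the similarity group of $N$. In particular, they use that its identity component $\overline P^0$ is abelian and consists of isometries, and that $\pi_1(M)$ meets $\RR^q\times\overline P^0$ in a cocompact lattice \cite[Lemmas 4.1, 4.13 and 4.18]{Kou}. For the converse problem, in which $N$ comes with a complete invariant metric, Flamencourt and Zeghib \cite[Section 2]{FZ} obtain an equivariant function from the Haar measure of $\overline P$.

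The purpose of this note is to remove all of this structure theory from the proof. Instead of correcting an arbitrary conformal factor, we build one from the metric $h_D$ alone, so that it is automatically compatible with every similarity of $\tM$. Apart from the definitions, we only need the triangle inequality, differentiation under the integral sign, and the smoothness of the squared distance near the diagonal. The splitting $\RR^q\times N$, which is needed to state the theorem, serves only to provide incompleteness and translations.

The argument has several antecedents. Dividing an incomplete metric by the square of a naturally defined Lipschitz radius is an idea of Fried \cite{Fri}. With the distance to the metric boundary as radius, it gives the continuous invariant metric used in \cite[Section 3.2]{MN2}, and this distance also provides the bounds in \cite[Section 3.1]{Fla}. Smoothing a Lipschitz function at the scale of its own values is the principle of Whitney's regularized distance \cite[Chapter VI]{Ste}. What we add is a choice of radius for which the smoothing takes a single integral and keeps every symmetry. Invariant conformal metrics are also provided by a much deeper theorem of Ferrand \cite{Fer} and Schoen \cite{Sch}, which we do not use: the conformal group of a manifold that is conformally neither a round sphere nor a Euclidean space preserves a metric in the conformal class.

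The text is organized as follows. Section~\ref{secprel} fixes the terminology. The whole proof is contained in Section~\ref{secadapted}: we construct the equivariant function in Proposition~\ref{propmain} and deduce the existence of adapted metrics in Theorem~\ref{thmmain}. Section~\ref{secgaud} is a complement, in which we recover the theorem of Moroianu and Pilca, again without the group $\overline P$. We end with a question in Section~\ref{secopen}.

\section{Preliminaries}\label{secprel}

All manifolds are smooth, connected, without boundary and of positive dimension.

\subsection{Similarities}
Let $(Z,h)$ be a Riemannian manifold of dimension $n$, with distance $d$, open balls $B(x,t)$ and Riemannian measure $\mu$. A \emph{similarity} of $Z$ is a diffeomorphism $\gamma:Z\to Z$ with $\gamma^*h=\lambda_\gamma^2h$ for a constant $\lambda_\gamma>0$, called its \emph{ratio}. It multiplies distances by $\lambda_\gamma$ and volumes by $\lambda_\gamma^n$. The similarities form a group $\Sim(Z)$.

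\begin{definition}
Let $G$ be a subgroup of $\Sim(Z)$. A function $\varphi:Z\to\RR$ is \emph{$G$-equivariant} if $\varphi\circ\gamma=\varphi+\ln\lambda_\gamma$ for all $\gamma\in G$, in other words if $G$ preserves $e^{-2\varphi}h$.
\end{definition}

We will use the following textbook fact, which does not require completeness: \emph{every point of $Z$ has an open neighbourhood $U$ such that $d^2$ is smooth on $U\times U$.} Indeed, for $x,y$ near a given point one has $d(x,y)=|\exp_x^{-1}(y)|$, where $\exp_x^{-1}(y)$ depends smoothly on $(x,y)$ \cite[Lemma 10.3 and Theorem 10.4]{Mil}.

\subsection{Locally conformally product manifolds}
A \emph{Weyl structure} on a conformal manifold $(M,c)$ is a torsion-free connection $D$ such that each $g\in c$ satisfies $Dg=-2\theta_g\otimes g$ for a $1$-form $\theta_g$, the \emph{Lee form}. One calls $D$ \emph{closed} or \emph{exact} when its Lee forms are so. If $D$ is closed, its lift $\widetilde D$ to $\tM$ is the Levi-Civita connection of a metric $h_D$ in the lifted conformal class. This metric is unique up to a constant factor, so that $\pi_1(M)\subset\Sim(\tM,h_D)$.

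\begin{definition}\label{defLCP}
An \emph{LCP manifold} is a compact conformal manifold $(M,c)$ with a closed, non-exact Weyl structure $D$ such that
\[
(\tM,h_D)=\RR^q\times(N,g_N),
\]
where $q\ge1$ and $(N,g_N)$ is non-flat, irreducible and incomplete.
\end{definition}

This is the definition of \cite{Fla}. By \cite[Theorem 1.5]{Kou}, the splitting exists exactly when the closed, non-exact structure $D$ is non-flat and has reducible holonomy.

Since $N$ has no non-zero parallel vector field, $T\RR^q$ is the distribution spanned by the parallel vector fields of $\tM$. Similarities therefore preserve it, as well as its orthogonal complement. Hence $T\RR^q$ descends to $M$, where it is called the \emph{flat distribution}, and each $\gamma\in\pi_1(M)$ induces a similarity of $N$ of ratio $\lambda_\gamma$. The induced similarities form a subgroup $P$ of $\Sim(N)$.

\begin{definition}
A metric $g\in c$ on an LCP manifold is \emph{adapted} if $\theta_g$ vanishes on the flat distribution.
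\end{definition}

\section{Properties of LCP manifolds}

\subsection{Adapted metrics}\label{secadapted}
Let $(Z,h)$ be an incomplete Riemannian manifold of dimension $n$. We say that an open set $U\subset Z$ is \emph{small} if its closure is compact and $d^2$ is smooth on $U\times U$. Every point has a small neighbourhood, open subsets of small sets are small, and similarities send small sets to small sets. We put
\[
r(x):=\sup\{t>0 \mid B(x,t)\text{ is small}\}.
\]
Thus $r(x)>0$, and $B(x,t)$ is small whenever $0<t<r(x)$.

\begin{lemma}\label{lemr}
The function $r$ is finite and $1$-Lipschitz, and $r\circ\gamma=\lambda_\gamma r$ for every $\gamma\in\Sim(Z)$.
\end{lemma}

\begin{proof}
Take a Cauchy sequence with no limit in $Z$. For all large $t$ it lies in $B(x,t)$, whose closure is then not compact. Hence $r(x)<\infty$. The inclusion $B(y,t-d(x,y))\subset B(x,t)$ gives $r(y)\ge r(x)-d(x,y)$. The last claim follows from $\gamma(B(x,t))=B(\gamma x,\lambda_\gamma t)$.
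\end{proof}

So $\ln r$ is equivariant, but it need not be smooth. We replace it using the volume of the set $\{y\mid d(x,y)<r(y)/4\}$, computed with a smooth cut-off. The radius is evaluated at $y$ rather than at $x$, so that it is never differentiated.

\begin{prop}\label{propmain}
Every incomplete Riemannian manifold $(Z,h)$ carries a smooth $\Sim(Z)$-equivariant function $\varphi$.
\end{prop}

\begin{proof}
Fix a smooth function $\chi:\RR\to[0,\infty)$ with $\chi(0)>0$ and $\chi=0$ on $[\frac1{16},\infty)$, and set
\[
k(x,y):=\chi\left(\frac{d(x,y)^2}{r(y)^2}\right),\qquad F(x):=\int_Z k(x,y)\,\dd\mu(y).
\]
The function $k$ is continuous, non-negative and positive on the diagonal, so $F>0$.

We show that $F$ is finite and smooth near a given point $p$. If $d(p,x)<r(p)/4$ and $k(x,y)\ne0$, then $d(x,y)<r(y)/4$, and since $r$ is $1$-Lipschitz,
\[
d(p,y)<\tfrac14r(p)+\tfrac14r(y)\le\tfrac12r(p)+\tfrac14d(p,y).
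\]
Hence $y$ belongs to $C:=\{y\in Z\mid d(p,y)\le\frac23r(p)\}$. This closed set is contained in the small ball $B:=B(p,\frac34r(p))$, so it is compact. On $B\times B$ the function $d^2$ is smooth, and $r$ is continuous and positive. Therefore all the derivatives of $k$ with respect to $x$ exist and are continuous on $B\times B$. For $x\in B(p,r(p)/4)$ we can thus differentiate $F(x)=\int_Ck(x,y)\,\dd\mu(y)$ under the integral sign any number of times.

Finally, let $\gamma\in\Sim(Z)$. Lemma~\ref{lemr} gives $k(\gamma x,\gamma y)=k(x,y)$, so by a change of variable
\[
F(\gamma x)=\int_Zk(\gamma x,\gamma y)\,\lambda_\gamma^n\,\dd\mu(y)=\lambda_\gamma^nF(x).
\]
The function $\varphi:=\frac1n\ln F$ is smooth and equivariant.
\end{proof}

We now obtain \cite[Proposition 3.6]{Fla} in both of its formulations.

\begin{theorem}\label{thmmain}
Every LCP manifold $(M,c,D)$ has an adapted metric. More precisely, there is a smooth $P$-equivariant function $\varphi:N\to\RR$ whose pull-back to $\tM$ is $\pi_1(M)$-equivariant, and $e^{-2\varphi}h_D$ descends to an adapted metric on $M$.
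\end{theorem}

\begin{proof}
The manifold $(\tM,h_D)=\RR^q\times N$ is incomplete, so Proposition~\ref{propmain} gives a smooth $\Sim(\tM)$-equivariant function $\varphi$ on it. The translations of $\RR^q$ are similarities of ratio $1$. They preserve $\varphi$, which is therefore a function on $N$. The deck transformations are similarities as well. Hence $\varphi$ is $\pi_1(M)$-equivariant on $\tM$, that is, $P$-equivariant on $N$, and $\widetilde g:=e^{-2\varphi}h_D$ is the lift of a metric $g\in c$. As $\widetilde Dh_D=0$, we have $\widetilde D\widetilde g=-2\,\dd\varphi\otimes\widetilde g$. So $\theta_g$ lifts to $\dd\varphi$, which vanishes on $T\RR^q$.
\end{proof}

\begin{rem}
The proof uses neither the compactness of $M$ nor the irreducibility of $N$. It also shows that $\varphi$ is equivariant under all of $\Sim(N)$, because any $p\in\Sim(N)$ extends to the similarity $(a,x)\mapsto(\lambda_pa,px)$ of $\tM$. On the other hand, incompleteness cannot be dropped from Proposition~\ref{propmain}: a dilation of $\RR^n$ has a fixed point, at which equivariance fails.
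\end{rem}

\begin{rem}
Theorem~\ref{thmmain} is what the product construction of \cite[Section 3.1]{Fla} requires. If $(K,g_K)$ is a compact Riemannian manifold, then $\pi_1(M)\times\pi_1(K)$ acts by similarities, not all isometric, on $(\tM\times\widetilde K,\,h_D+e^{2\varphi}\widetilde g_K)$. This metric splits off $\RR^q$ because $\varphi$ is a function on $N$. It is non-flat because the slices $\tM\times\{\mathrm{pt}\}$ are totally geodesic. It therefore defines an LCP structure on $M\times K$.
\end{rem}

\subsection{The Gauduchon metric}\label{secgaud}
This subsection is not needed for Theorem~\ref{thmmain}, and it relies on two classical results. The first is Gauduchon's theorem \cite{Gau}: given a Weyl structure on a compact conformal manifold of dimension $n\ge3$, there is a metric $g_0\in c$, unique up to a constant factor, whose Lee form is $g_0$-coclosed. Note that $n\ge3$ for an LCP manifold, since $N$ is not flat. The second is the Harnack inequality, obtained from \cite[Corollary 8.21]{GT} by covering with charts: for every compact subset $C$ of a Riemannian manifold $Z$, there is a constant $A$ such that $\max_Cw\le A\min_Cw$ for all harmonic functions $w\ge0$ on $Z$.

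The last assertion of the next proposition is \cite[Theorem 4.4]{MP}. We borrow the harmonic function $u$ from that paper, and replace the averaging by an extremal argument which is familiar in the theory of positive harmonic functions.

\begin{prop}\label{propgaud}
Let $g_0$ be the Gauduchon metric of an LCP manifold, and write $h_D=e^{2f}\widetilde g_0$. Then $f$ is $\Sim(\tM)$-equivariant. In particular, $g_0$ is adapted.
\end{prop}

\begin{proof}
The Lee form of $g_0$ lifts to $\dd f$, so $f$ is $\widetilde g_0$-harmonic. The function $u:=e^{(2-n)f}$ is then $h_D$-harmonic, because
\[
\mathrm{div}_{h_D}\mathrm{grad}_{h_D}u
=e^{-nf}\,\mathrm{div}_{\widetilde g_0}\big(e^{(n-2)f}\,\mathrm{grad}_{\widetilde g_0}u\big)
=(2-n)e^{-nf}\,\mathrm{div}_{\widetilde g_0}\mathrm{grad}_{\widetilde g_0}f=0.
\]
Let $\varphi$ be the function of Proposition~\ref{propmain} on $\tM$, and set $v:=e^{(n-2)(\varphi-f)}$. It is enough to show that $v$ is $\Sim(\tM)$-invariant. For every $s\in\Sim(\tM)$, the function
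\[
e^{(2-n)\varphi}\,(v\circ s)=\lambda_s^{n-2}\,(u\circ s)
\]
is $h_D$-harmonic. Moreover, $v$ is the lift of a positive function on the compact manifold $M$, so that
\[
m:=\sup\{v(sx)/v(x)\mid s\in\Sim(\tM),\ x\in\tM\}<\infty.
\]

Choose a compact set $C\subset\tM$ which projects onto $M$, and a point $z\in C$ at which $v$ is maximal. The quotient $v(sx)/v(x)$ is unchanged when $(s,x)$ is replaced by $(s\gamma^{-1},\gamma x)$ with $\gamma\in\pi_1(M)$. Hence there are $s_j\in\Sim(\tM)$ and $x_j\in C$ such that $v(s_jx_j)/v(x_j)\to m$. The functions
\[
w_j:=e^{(2-n)\varphi}\,(mv-v\circ s_j)
\]
are harmonic and non-negative, and $w_j(x_j)\to0$. By the Harnack inequality $w_j(z)\to0$, whence $m\,v(z)=\lim v(s_jz)\le v(z)$. Thus $m\le1$, which means that $v\circ s\le v$ for all $s$. Applying this to $s^{-1}$ gives $v\circ s=v$.

In particular $f$ is invariant under the translations of $\RR^q$, so $\dd f$ vanishes on $T\RR^q$.
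\end{proof}

\section{An open question}\label{secopen}

We have not discussed the arithmetic part of \cite{Fla}. It is shown in \cite[Section 3.2]{Fla} that the ratios of the elements of $\pi_1(M)$ are algebraic units, by letting $\pi_1(M)$ act by conjugation on Kourganoff's lattice in $\RR^q\times\overline P^0$. We do not know the answer to the following:
\begin{itemize}
\item Can this property of the ratios also be proved without the structure theory of $\overline P$?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BM} F. Belgun, A. Moroianu, \emph{On the irreducibility of locally metric connections}, J. Reine Angew. Math. \textbf{714} (2016), 123--150.

\bibitem{Fer} J. Ferrand, \emph{The action of conformal transformations on a Riemannian manifold}, Math. Ann. \textbf{304} (1996), 277--291.

\bibitem{Fla} B. Flamencourt, \emph{Locally conformally product structures}, Internat. J. Math. \textbf{35} (2024); arXiv:2205.02943.

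\bibitem{FZ} B. Flamencourt, A. Zeghib, \emph{On the Inoue--Bombieri construction}, arXiv:2505.03389.

\bibitem{Fri} D. Fried, \emph{Closed similarity manifolds}, Comment. Math. Helv. \textbf{55} (1980), 576--582.

\bibitem{Gau} P. Gauduchon, \emph{Structures de Weyl-Einstein, espaces de twisteurs et vari\'et\'es de type $S^1\times S^3$}, J. Reine Angew. Math. \textbf{469} (1995), 1--50.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{Kou} M. Kourganoff, \emph{Similarity structures and de Rham decomposition}, Math. Ann. \textbf{373} (2019), 1075--1101.

\bibitem{MN1} V. S. Matveev, Y. Nikolayevsky, \emph{A counterexample to Belgun--Moroianu conjecture}, C. R. Math. Acad. Sci. Paris \textbf{353} (2015), 455--457.

\bibitem{MN2} V. S. Matveev, Y. Nikolayevsky, \emph{Locally conformally Berwald manifolds and compact quotients of reducible manifolds by homotheties}, Ann. Inst. Fourier \textbf{67} (2017), 843--862.

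\bibitem{Mil} J. Milnor, \emph{Morse theory}, Ann. of Math. Stud. 51, Princeton University Press, 1963.

\bibitem{MP} A. Moroianu, M. Pilca, \emph{Adapted metrics on locally conformally product manifolds}, Proc. Amer. Math. Soc. \textbf{152} (2024); arXiv:2305.00185.

\bibitem{Sch} R. Schoen, \emph{On the conformal and CR automorphism groups}, Geom. Funct. Anal. \textbf{5} (1995), 464--481.

\bibitem{Ste} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
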